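\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Seifert matrices and homology cylinders]
{Seifert matrices and the homology cobordism group of homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Song proved that the group of homology cylinders with trivial extended Milnor
invariants has an abelianization of infinite rank, and that this stays true
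when several other invariants are required to vanish as well. We give a short
proof. First, we insert a homology cylinder into the 3-sphere to obtain a knot
in a homology sphere. Second, we show by a computation with Seifert matrices
that the Levine--Tristram signature of this knot is additive when the extended
Milnor invariants vanish. Twist knots then give a direct summand $\Z^\infty$ of
the abelianization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homology cylinders over a surface, taken up to homology cobordism, form a group
in which mapping classes and string links can be studied together. The part of
this group that is invisible to nilpotent quotients of fundamental groups is
large: Song \cite{So} proved that its abelianization has infinite rank. The
purpose of this paper is to derive her theorem from the classical signature of
knots. All manifolds are compact and oriented, and homology cobordisms may be
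taken to be either smooth or topological.

Fix a connected surface $\Sigma$ of genus $g$ with $n\geq 1$ boundary circles.
Put $F=\pi_1(\Sigma)$, $H=H_1(\Sigma)$ and $b=b_1(\Sigma)=2g+n-1$, and let $\HH$
be the homology cobordism group of homology cylinders over~$\Sigma$. We write
$G=G_1\supset G_2\supset\cdots$ for the lower central series of a group $G$, and
$\Z^\infty$ for the free abelian group with basis $e_1,e_2,\ldots$.

We recall the invariants that enter the statements. For $n=1$, Garoufalidis and
Levine \cite{GL,L01} introduced $\HH$ together with homomorphisms
$\eta_q\colon\HH\to\Aut(F/F_q)$, whose definition makes sense for all~$n$. Also
for $n=1$, Morita \cite{Mo} built a homomorphism $\tilde\rho$ out of the
$\eta_q$, Sakasai \cite{Sa} constructed Magnus representations $r_q$ and $r$,
and Cochran, Harvey and Horn \cite{CHH} studied von Neumann
$\rho$-invariants~$\rho_q$. For all $n$, Cha, Friedl and Kim \cite{CFK} obtained
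a homomorphism $\tau$ from Reidemeister torsion, and Song \cite{So} defined
extended Milnor invariants~$\tilde\mu_q$. The kernel of $\tilde\mu_q$ is denoted
by $\HH(q)$, and $\HH(\infty)=\bigcap_q\HH(q)$.

\subsection{Abelianizations of infinite rank}

Let $\BH\subset\HH(\infty)$ be the subgroup represented by boundary homology
cylinders (see Section~\ref{sec:def}).

\begin{theorem}\label{thm:main}
If $b_1(\Sigma)>0$, there is a homomorphism
$\sigma\colon\HH(\infty)\to\Z^\infty$ with $\sigma(\BH)=\Z^\infty$. Consequently
$\Z^\infty$ is a direct summand of the abelianization of $\HH(\infty)$, and of
the abelianization of every subgroup between $\BH$ and~$\HH(\infty)$.
\end{theorem}

\begin{theorem}\label{thm:kernel}
Suppose $b_1(\Sigma)>1$. Let $\KK\subset\HH(\infty)$ be the common kernel of all
$\tilde\mu_q$, all $\eta_q$ and $\tau$, and, when $n=1$, also of $\tilde\rho$,
$r$, all $r_q$ and all~$\rho_q$. Then $\Z^\infty$ is a direct summand of the
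abelianization of~$\KK$.
\end{theorem}

For $b_1(\Sigma)>1$, and with a subgroup in place of a summand, these are
Theorems~1.5 and~1.6 of \cite{So}. They also contain Theorems~6.5 and~6.7 there,
since the group of $\widehat F$-homology cylinders lies between $\BH$
and~$\HH(\infty)$. The results of \cite{So} on the quotients $\HH(q-1)/\HH(q)$
and on the solvable filtration are separate statements, and we do not reprove
them.

Song's proof uses Cha's Witt group valued defects of towers of $p$-covers
\cite{C10}. She transports towers from $\Sigma$ to the closure of a homology
cylinder and proves additivity in the covers of a 4-dimensional cobordism. She
then applies Cha's infection formula \cite{C10} to curves, towers and knots
constructed in~\cite{C09}.

\subsection{Additivity of knot signatures}

We proceed differently. An arc $a\subset\Sigma$ appears twice in the boundary of
a homology cylinder $M$, and the two copies form a closed curve. If
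$M\in\HH(\infty)$ replaces a copy of $\Sigma\times I$ in $S^3$, this curve
becomes a knot in a homology sphere. Let $\sigma_\omega(M)$ be its
Levine--Tristram signature \cite{L69,Tr}.

\begin{theorem}\label{thm:add}
For each transcendental $\omega\in S^1$, the map
$\sigma_\omega\colon\HH(\infty)\to\Z$ is a homomorphism.
\end{theorem}

The Seifert matrix of a product of homology cylinders need not be a block sum.
The point of the proof is a matrix identity, Lemma~\ref{lem:key}, which shows
that the off-diagonal blocks do not affect the signature. The main tools are
Stallings' theorem, Alexander duality and Levine's argument for concordance
invariance. The proof of Theorem~\ref{thm:main} involves no covering spaces,
bordism groups or twisted intersection forms.

Several ingredients have precedents. Gambaudo and Ghys \cite{GG} expressed the
non-additivity of signatures of braid closures through the Burau representation,
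and Cimasoni and Conway \cite{CC} extended this to tangles. For homology
cylinders with $n=1$, the invariant $\rho_q$ of \cite{CHH} is additive on the
kernel of~$r_q$. These results and Song's additivity theorem are the closest
relatives of Theorem~\ref{thm:add}. Matrices of the kind appearing in
Lemma~\ref{lem:key} compute linking numbers in infinite cyclic covers, by
Przytycki and Yasuhara \cite{PY}. Their connection with Milnor invariants of
links comes from work of Cochran \cite{Co}, Levine \cite{L99}, and Tsukamoto and
Yasuhara \cite{TY}; the last paper applies to determinants the block elimination
that we apply to signatures. Inserting a homology cylinder into $S^3$ and tying
knots into a product cylinder both occur in \cite{CFK}, where the case of an
annulus is deduced from knot concordance. The use of twist knots to obtain
$\Z^\infty$ goes back to Milnor~\cite{Mi}.

Section~\ref{sec:def} fixes the definitions. In Section~\ref{sec:sign} we
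construct $\sigma_\omega$ and prove Theorem~\ref{thm:add}. In
Section~\ref{sec:examples} we evaluate it on examples and prove
Theorems~\ref{thm:main} and~\ref{thm:kernel}.

\section{Homology cylinders and extended Milnor invariants}\label{sec:def}

\begin{definition}
A \emph{homology cylinder} is a 3-manifold $M$ with embeddings
$i_\pm\colon\Sigma\to\partial M$ that induce isomorphisms
$H_*(\Sigma)\to H_*(M)$, agree on $\partial\Sigma$, and together identify
$\partial M$ with the double $\Sigma\cup_\partial-\Sigma$. A \emph{homology
cobordism} from $M$ to $N$ is a 4-manifold $W$ with
$\partial W=M\cup_\partial-N$ and $H_*(W,M)=H_*(W,N)=0$.
\end{definition}

The product $M\cdot N$ is formed by gluing the negative copy of $\Sigma$ in
$\partial M$ to the positive copy in~$\partial N$. The unit is the handlebody
$E$ obtained from $\Sigma\times I$ by collapsing the intervals over
$\partial\Sigma$. We always identify $\partial M$ with $\partial E$, and
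$H_1(M)$ with $H$ by means of~$i_+$. Let
\[
p\colon\partial M\longrightarrow\Sigma,\qquad p\circ i_\pm=\mathrm{id},
\]
be the folding map. One calls $M$ a \emph{boundary homology cylinder} if $p$
extends over~$M$.

Choose a basepoint $*\in\partial\Sigma$. Let $\delta$ run over $2g$ standard
loops on the handles of $\Sigma$ and $n-1$ standard arcs from $*$ to the other
boundary circles. The loops $(i_+\delta)(i_-\delta)^{-1}$ are the
\emph{longitudes} of~$M$. They are killed by $p_*$, and together with $i_+(F)$
they generate $\pi_1(\partial M)$.

Stallings' theorem \cite{St} says that a map which is bijective on $H_1$ and
onto on $H_2$ induces isomorphisms on all lower central quotients of~$\pi_1$.
Hence there is a unique homomorphism $\phi_q\colon\pi_1(M)\to F/F_q$ for which
$\phi_q\circ(i_+)_*$ is the projection. By definition, $\tilde\mu_q(M)$ is the
list of values of $\phi_q$ on the longitudes.

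\begin{lemma}\label{lem:extend}
The invariant $\tilde\mu_q(M)$ is trivial if and only if the composite
$\pi_1(\partial M)\xrightarrow{p_*}F\to F/F_q$ extends over~$\pi_1(M)$.
\end{lemma}

\begin{proof}
The only candidate for an extension is~$\phi_q$. It agrees with the composite on
$i_+(F)$, so it is an extension exactly when it kills the longitudes.
\end{proof}

The condition in the lemma is preserved by inversion, by products (van Kampen's
theorem), and by homology cobordism (Stallings' theorem), so it defines a
subgroup $\HH(q)$ of~$\HH$. It also shows that $\BH\subset\HH(\infty)$. We will
use two consequences for $M\in\HH(\infty)$.
\begin{enumerate}
\item[(P1)] The inclusion-induced map $H_1(\partial M)\to H_1(M)=H$ equals
$p_*$, as it does for~$E$.
\item[(P2)] For every homomorphism $f$ from $F$ to a nilpotent group,
$f\circ p_*$ extends over~$\pi_1(M)$.
\end{enumerate}

\section{Signature invariants}\label{sec:sign}

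In this section $b>0$, all homology cylinders represent elements of
$\HH(\infty)$, and $\omega\in S^1$ is transcendental. We use the following
standard fact twice.
\begin{enumerate}
\item[(T)] If $W$ is a manifold of dimension 3 or 4, a closed cooriented
hypersurface of $\partial W$ that is null-homologous in $W$ bounds a properly
embedded, bicollared, cooriented hypersurface of~$W$.
\end{enumerate}
Indeed, by duality the map $\partial W\to S^1$ with the given hypersurface as a
regular fiber extends over $W$, and one applies transversality. For topological
4-manifolds, transversality is provided by \cite[\S9.5]{FQ}.

\subsection{The knot associated to a homology cylinder}

View $\Sigma$ as a disk with $b$ bands, and let $a$ be a cooriented cocore of
the first band, with $*\notin a$. Then
\[
K=p^{-1}(a)=i_+(a)\cup i_-(a)
\]
is a cooriented simple closed curve in $\partial M$. Both $\Sigma-a$ and
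$\partial M-K$ are connected.

Fix an orientation-preserving embedding $E\subset S^3$, let $X$ be the closure
of the complement, and put
\[
Y_M=X\cup_\partial M.
\]
By (P1), the Mayer--Vietoris map $H_1(\partial M)\to H_1(X)\oplus H_1(M)$ is the
same as for $Y_E=S^3$. Hence $Y_M$ is a homology sphere. Since $p(K)=a$, (P1)
also shows that $K$ is null-homologous in~$M$. By (T), after discarding closed
components, $K$ bounds a connected cooriented surface $S\subset M$. We call $S$
a \emph{Seifert surface for}~$M$.

Choose a basis $x_1,\ldots,x_m$ of $H_1(S)$, represented by loops in the
interior of~$S$. The Seifert matrix $A$ has entries $A_{ij}=\lk(x_i,x_j^+)$,
where $x^\pm$ are the two push-offs of $x$ and linking numbers are taken
in~$Y_M$. Up to sign, $A-A^T$ is the intersection matrix of $S$, so $m$ is even
and $\det(A-A^T)=1$. Thus $\det(A-tA^T)$ is a nonzero integer polynomial, and
the hermitian matrix
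\begin{equation}\label{eq:B}
B=(1-\omega)A+(1-\bar\omega)A^T=(1-\omega)(A-\bar\omega A^T)
\end{equation}
is nonsingular.

\begin{definition}
We set $\sigma_\omega(M)=\sign B\in 2\Z$.
\end{definition}

\subsection{Homology cobordism invariance}

The next proof is Levine's argument for knots \cite{L69}, repeated in our
setting.

\begin{proposition}\label{prop:inv}
The integer $\sigma_\omega(M)$ does not depend on $S$, and depends only on the
homology cobordism class of~$M$.
\end{proposition}

\begin{proof}
Let $W$ be a homology cobordism from $M$ to $M'$, and let $S$ and $S'$ be any
Seifert surfaces, with matrices $A,B$ and $A',B'$. The case $W=M\times I$ will
give the first assertion. Write $\partial W=M\cup(\partial E\times I)\cup-M'$.
Since $H_2(W)=0$, the closed surface $S\cup(K\times I)\cup-S'$ bounds a
bicollared 3-manifold $P\subset W$, by~(T). By duality, the kernel $L$ of
\[
H_1(S;\Q)\oplus H_1(S';\Q)=H_1(\partial P;\Q)\longrightarrow H_1(P;\Q)
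\]
has half the dimension.

The manifold $Z=W\cup(X\times I)$ has boundary $Y_M\sqcup-Y_{M'}$, and
$H_2(Z)=0$ because $H_*(Z,Y_M)\cong H_*(W,M)=0$. So linking numbers in
$\partial Z$ are intersection numbers of 2-chains in~$Z$. For $x,y\in L$, the
cycles $x$ and $y^+$ bound disjoint rational chains, one in $P$ and one in a
push-off of~$P$. Hence $A\oplus-A'$ vanishes on $L$. The nonsingular form
$B\oplus-B'$ then vanishes on the half-dimensional subspace
$L\otimes\mathbb C$, so its signature is zero.
\end{proof}

\subsection{Additivity}

Fix a basis of $H$, and let $U$ be the $b\times m$ matrix of the map
$H_1(S)\to H_1(M)=H$. We write $\adj$ for the adjugate of a square matrix.

\begin{lemma}\label{lem:key}
If $M\in\HH(\infty)$, then $U\adj(A-tA^T)\,U^T=0$ over $\Z[t]$.
\end{lemma}

\begin{proof}
Fix $q\geq1$ and $v\in\operatorname{Hom}(H,\Z)=\Z^b$. Let $R=\Z[t]/((t-1)^q)$,
and let $G=R\rtimes\Z$, where $1\in\Z$ acts by the unit~$t$. Since
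$G_{k+1}\subset(t-1)^kR$ for $k\geq1$, the group $G$ is nilpotent.

\smallskip\noindent
\textbf{Step 1.} We construct a homomorphism $\xi\colon H_1(M-S)\to R$ such that
\begin{equation}\label{eq:xi}
\xi=v\ \text{ on }H_1(\partial M-K),\qquad
\xi(x_j^-)=t\,\xi(x_j^+)\ \text{ for all }j.
\end{equation}
We have $F=\pi_1(\Sigma-a)*\langle\alpha\rangle$, where the loop $\alpha$
crosses $a$ once, positively. Define $f\colon F\to G$ by
\[
f(\alpha)=(0,1),\qquad
f(\gamma)=(v(\gamma),0)\ \text{ for }\gamma\in\pi_1(\Sigma-a).
\]
By (P2), $f\circ p_*$ extends to $\bar f\colon\pi_1(M)\to G$. The second
coordinate of $\bar f$ is the intersection number with $S$, since these two
homomorphisms to $\Z$ agree on $i_+(F)$, which generates $H_1(M)$. The space
$M-S$ is connected, because $\partial M-K$ is connected and meets both sides
of~$S$. Thus $\bar f$ sends $\pi_1(M-S)$ into the abelian group $R$, and this
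defines~$\xi$.

A based loop in $\partial M-K$ folds to a loop in $\Sigma-a$, which has the same
class in $H$ by~(P1). This gives the first half of~\eqref{eq:xi}. Next, join
$x_j^-$ and $x_j^+$ to the basepoint within $M-S$. Then $x_j^-=w\,x_j^+w^{-1}$
in $\pi_1(M)$ for a loop $w$ that crosses $S$ once, positively. Conjugation by
$\bar f(w)$ is multiplication by $t$ on $R$, which gives the second half.

\smallskip\noindent
\textbf{Step 2.} We express $\xi-v$ as a linking number. The space $Y_M-S$ is
the union of $M-S$ and $X-K$ along the connected surface $\partial M-K$, on
which $\xi-v$ vanishes. By Mayer--Vietoris, $\xi-v$ extends to a homomorphism
$H_1(Y_M-S)\to R$ that is zero on $H_1(X-K)$. By Alexander duality, the linking
pairings
\[
H_1(S)\times H_1(Y_M-S)\to\Z,\qquad H_1(M)\times H_1(Y_M-M)\to\Z
\]
are unimodular. The first shows that the extension is $\lk(z,-)$ for some
$z\in H_1(S)\otimes R=R^m$. This $z$ links every cycle in $Y_M-M$ trivially, so
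the second shows that
\[
Uz=0.
\]

\smallskip\noindent
\textbf{Step 3.} We have $\lk(z,x_j^-)=(Az)_j$, $\lk(z,x_j^+)=(A^Tz)_j$ and
$v(x_j^\pm)=(U^Tv)_j$. Substituting $\xi=v+\lk(z,-)$ in the second half of
\eqref{eq:xi} gives
\[
(A-tA^T)\,z=(t-1)\,U^Tv\quad\text{in }R^m.
\]
Multiply on the left by $U\adj(A-tA^T)$ to get
\[
(t-1)\,U\adj(A-tA^T)\,U^Tv=\det(A-tA^T)\,Uz=0\quad\text{in }R^b.
\]
The entries on the left are integer polynomials that do not depend on~$q$. They
are divisible by $(t-1)^q$ for every $q$, so they are zero. Since $v$ was
arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $S$ and $S'$ be Seifert surfaces for $M$ and $N$, with bases $\{x_i\}$ and
$\{y_j\}$ and matrices $A,B$ and $A',B'$. In $M\cdot N$ they meet along one copy
of the arc $a$. Their union is therefore a Seifert surface for $M\cdot N$, with
first homology $H_1(S)\oplus H_1(S')$.

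Disjoint cycles $x,x'$ in the interior of $M$ have the same linking number in
$Y_{M\cdot N}$ as in $Y_{M\cdot E}\cong Y_M$. To see this, take a 2-chain in
$Y_{M\cdot N}$ bounded by~$x$. The boundary of its part in $N$ is a cycle on
$\partial N$ that bounds in $N$, hence also in $E$ by~(P1). Replacing that part
by a chain in $E$ does not change the intersection with~$x'$. The same holds
with the roles of $M$ and $N$ exchanged. So the diagonal blocks of the Seifert
matrix of $M\cdot N$ are $A$ and~$A'$.

The cycle $y_j$ is disjoint from $M$, so $\lk(x_i,y_j)$ depends only on the
class of $x_i$ in $H_1(M)$, and does so linearly. The off-diagonal blocks are
therefore $U^TC$ and $C^TU$ for some integer matrix~$C$. With
$c=|1-\omega|^2=2-\omega-\bar\omega$, the hermitian matrix of $M\cdot N$ is
\[
\begin{bmatrix} B & c\,U^TC\\ c\,C^TU & B'\end{bmatrix},
\quad\text{which is congruent to}\quad
\begin{bmatrix} B & 0\\ 0 & B'-c^2\,C^T(UB^{-1}U^T)C\end{bmatrix}.
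\]
By \eqref{eq:B} and Lemma~\ref{lem:key} at $t=\bar\omega$, we have
$UB^{-1}U^T=0$. Hence $\sigma_\omega(M\cdot N)=\sigma_\omega(M)+\sigma_\omega(N)$.
\end{proof}

\section{Free abelian quotients of $\HH(\infty)$ and its subgroups}
\label{sec:examples}

The bands of $\Sigma$ thicken to the 1-handles of~$E$. Thus $E$ is a boundary
connected sum $V_1\natural\cdots\natural V_b$ of solid tori, with $K$ a meridian
of~$V_1$. For a knot $J\subset S^3$ with exterior $X_J$, we \emph{tie $J$ into
$V_i$} by replacing $V_i$ with $X_J$, using an orientation-preserving
homeomorphism $\partial X_J\to\partial V_i$ that takes the preferred longitude
to the meridian. This is infection along the core of~$V_i$. Let $E(J)$ be
obtained by tying $J$ into~$V_1$. If $b>1$, let $E(J,J')$ be obtained by also
tying $J'$ into~$V_2$.

\begin{lemma}\label{lem:tie}
The manifolds $E(J)$ and $E(J,J')$ are boundary homology cylinders. On each of
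them, $\sigma_\omega$ equals the Levine--Tristram signature $\sigma_J(\omega)$.
\end{lemma}

\begin{proof}
Since $V_i\simeq S^1$ and the longitude dies in $V_i$, the boundary
homeomorphism extends to a homology equivalence $X_J\to V_i$. So each of the two
manifolds admits a homology equivalence to $E$ that is the identity on the
boundary. It is therefore a homology cylinder, and composing with $E\to\Sigma$
extends~$p$.

The curve $K$ is the longitude of $J$, so it bounds a Seifert surface of $J$
inside~$X_J$. Cycles on this surface are null-homologous in $X_J$. Their linking
numbers can thus be computed in $X_J$, and agree with those in~$S^3$.
\end{proof}

For $k\geq1$, let $T_k$ be the twist knot with Seifert matrix
$\left[\begin{smallmatrix}1&1\\0&k\end{smallmatrix}\right]$. With
$c=|1-\omega|^2$, its hermitian matrix
\[
\begin{bmatrix} c & 1-\omega\\ 1-\bar\omega & kc\end{bmatrix}
\]
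has positive trace and determinant $c(kc-1)$. For each $j\geq1$, choose a
transcendental $\omega_j$ on the upper half of $S^1$ with
$j-1<|1-\omega_j|^{-2}<j$. Then
\begin{equation}\label{eq:twist}
\sigma_{T_k}(\omega_j)=
\begin{cases}2&\text{if }j\leq k,\\ 0&\text{if }j>k.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $M\in\HH(\infty)$. As $j\to\infty$ we have $\omega_j\to1$, and the matrix
\eqref{eq:B} at $\omega_j$, divided by $|1-\omega_j|$, tends to
$-\sqrt{-1}\,(A-A^T)$. This limit is nonsingular, and has signature zero because
its complex conjugate is its negative. Hence $\sigma_{\omega_j}(M)=0$ for
large~$j$. By Theorem~\ref{thm:add},
\[
\sigma(M)=\sum_{j\geq1}\tfrac12\,\sigma_{\omega_j}(M)\,e_j
\]
defines a homomorphism $\HH(\infty)\to\Z^\infty$. By Lemma~\ref{lem:tie} and
\eqref{eq:twist}, $E(T_k)$ lies in $\BH$ and $\sigma(E(T_k))=e_1+\cdots+e_k$.
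These elements generate~$\Z^\infty$. The last assertion follows because a
surjection from an abelian group onto a free abelian group splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $J_k=T_k\#T_k$, let $\bar J_k$ be its mirror image, and put
$M_k=E(J_k,\bar J_k)$. By Lemma~\ref{lem:tie} and \eqref{eq:twist},
$\sigma(M_k)=2(e_1+\cdots+e_k)$. It suffices to show that $M_k\in\KK$, since
then $\sigma(\KK)$ is a subgroup of infinite rank in $\Z^\infty$ and so is
itself isomorphic to~$\Z^\infty$. Write $M=M_k$, and let $\psi\colon M\to\Sigma$
extend~$p$. We go through the invariants.

\begin{enumerate}
\item[(a)] \emph{The invariants $\tilde\mu_q$, $\eta_q$ and $\tilde\rho$.}
The first is trivial by Lemma~\ref{lem:extend}. The automorphism $\eta_q(M)$ is
$(i_+)_*^{-1}(i_-)_*$, formed from the isomorphisms
$(i_\pm)_*\colon F/F_q\to\pi_1(M)/\pi_1(M)_q$. Both have inverse $\psi_*$, so
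$\eta_q(M)=\mathrm{id}$. Morita's homomorphism factors through the inverse limit
of the $\eta_q$, so it is trivial as well.

\item[(b)] \emph{The Magnus representations $r_q$ and $r$.}
Each compares the two isomorphisms
$(i_\pm)_*\colon H_1(\Sigma,*;\Lambda)\to H_1(M,*;\Lambda)$, where $\Lambda$ is
a localization of the group ring of $F/F_q$ or of the acyclic closure of $F$
\cite{Sa}. The coefficient system on $M$ is the pullback under $\psi$ of the one
on~$\Sigma$. Again both isomorphisms have inverse $\psi_*$, so they are equal.

\item[(c)] \emph{The torsion $\tau$.}
It takes values in a quotient of the multiplicative group of the fraction field
of $\Z[H]$, in which all norms $u\bar u$ are trivial. Tying a knot $J$ into a
solid torus whose core has class $h\in H$ multiplies the torsion by the
Alexander polynomial $\Delta_J(h)$
\cite[Theorem~4.2 and Proposition~4.3]{CFK}. Let $h_1,h_2$ be the classes of the
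cores of $V_1,V_2$, and let $\Delta$ be the symmetrized Alexander polynomial
of~$T_k$. Then $\tau(M)=\Delta(h_1)^2\Delta(h_2)^2=u\bar u$ for
$u=\Delta(h_1)\Delta(h_2)$.

\item[(d)] \emph{The invariants $\rho_q$.}
By definition \cite{CHH}, $\rho_q(M)$ is the Cheeger--Gromov invariant of the
closure $\widehat M\cong M\cup_\partial-E$ for the quotient of
$\pi_1(\widehat M)$ by its $q$th lower central subgroup. So it depends only on
the oriented manifold $\widehat M$, and changes sign when the orientation is
reversed. If $Y$ denotes zero surgery on $J_k$, then zero surgery on $\bar J_k$
is $-Y$, and
\[
\widehat M\cong Y\mathbin{\#}(-Y)\mathbin{\#}(b-2)(S^1\times S^2).
\]
This manifold has an orientation-reversing self-homeomorphism. Hence
$\rho_q(M)=0$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
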